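\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathbf i}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Integer Minors and the Weak-$L^{1}$ Endpoint of Deninger's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

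\begin{abstract}
Let $\Gamma$ be a sofic group. Hayes proved that a matrix over $\ZZ(\Gamma)$ which is invertible over $L(\Gamma)$, but not over $\ZZ(\Gamma)$, has Fuglede--Kadison determinant greater than one. We replace invertibility over $L(\Gamma)$ by a spectral hypothesis of optimal order: it suffices that the spectral measure of $|f|$ satisfy $\limsup_{\varepsilon\to0}\mu_f((0,\varepsilon])/\varepsilon<1/(2\pi)$. The statement is false for every constant larger than $1/\pi$. Once zero rows and columns are deleted, $f$ need not be square or injective. We also show that every injective nonunit $f\in M_n(\ZZ(\Gamma))$ satisfies $\log\Det_{L(\Gamma)}(f^*f+\varepsilon^2)\geq\varepsilon/(3\|f\|_{\ell^1})$ for $0<\varepsilon\leq1$. Finally, if $f$ is square and $\mu_f([0,\varepsilon])=o(\varepsilon)$, then every tuple in the associated algebraic action is an independence tuple, and the action has completely positive entropy. Here $o(\varepsilon)$ cannot be weakened to $c\varepsilon$ for any $c>0$.
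\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the spectrum near zero of an integral group ring matrix whose determinant is as small as possible. Let $\Gamma$ be a countable group with group von Neumann algebra $L(\Gamma)$ and trace $\tau$. A matrix $f\in M_{m,n}(L(\Gamma))$ is an operator $\ell^2(\Gamma)^{\oplus n}\to\ell^2(\Gamma)^{\oplus m}$, and we call $f$ injective if this operator is. Let $\mu_f$ be the spectral measure of $|f|=(f^*f)^{1/2}$ with respect to $\Tr\otimes\tau$, and put
\[\Det^+_{L(\Gamma)}(f)=\exp\int_{(0,\infty)}\log t\,d\mu_f(t).\]
For square injective $f$ this is the Fuglede--Kadison determinant $\Det_{L(\Gamma)}(f)$ (see \cite[Section 3.2]{Luck}). Elek and Szab\'o \cite{ES} showed that $\Det^+_{L(\Gamma)}(f)\geq1$ whenever $\Gamma$ is sofic and $f$ has entries in $\ZZ(\Gamma)$. Units of $M_n(\ZZ(\Gamma))$ then have determinant one, and Deninger asked for a partial converse \cite[Question 26]{Den}.

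\begin{question}
Suppose that $f\in M_n(\ZZ(\Gamma))$ has an inverse over $\ell^1(\Gamma)$ but none over $\ZZ(\Gamma)$. Must $\Det_{L(\Gamma)}(f)$ exceed one?
\end{question}

Chung and Li \cite{CL} gave a positive answer for amenable groups, and Kerr and Li \cite{KL} for residually finite groups. Hayes \cite[Theorem 1.1]{H17} treated all sofic groups and required only an inverse over $L(\Gamma)$, which means that $\mu_f$ vanishes near zero. These proofs study the action of $\Gamma$ on the Pontryagin dual
\[X_f=(\ZZ(\Gamma)^{\oplus n}/\ZZ(\Gamma)^{\oplus n}f)^{\widehat{\ }},\]
whose sofic entropy is $\log\Det_{L(\Gamma)}(f)$ for injective $f$ by \cite{H16}. Hayes later proved that algebraic actions with dense square summable homoclinic points have completely positive entropy \cite[Theorem 1.3]{HMM}. This extends the positive answer to injective $f$ with $\int t^{-2}\,d\mu_f(t)<\infty$.

Some restriction on the group is necessary. The preprint \cite{OAI} constructs a group $\Gamma$ and an integral matrix $f_0$, invertible over $\QQ(\Gamma)$, with determinant less than one. For large $k$ the matrix $f_0^{\oplus k}\oplus(2)$ then answers Deninger's question negatively. Some restriction on $\mu_f$ is also necessary. If $g$ generates $\Gamma=\ZZ$, then $f=1-g$ is a nonunit of determinant one, and $\mu_f((0,\varepsilon])\sim\varepsilon/\pi$. Our main theorem says that this example is extremal over all sofic groups, up to a factor of two.

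\begin{theorem}\label{T:main}
Let $\Gamma$ be a countable sofic group, and let $f\in M_{m,n}(\ZZ(\Gamma))$ have no zero row and no zero column. Suppose that
\[\limsup_{\varepsilon\to0}\frac{\mu_f((0,\varepsilon])}{\varepsilon}<\frac1{2\pi}.\]
Then $\Det^+_{L(\Gamma)}(f)>1$, unless $m=n$ and $f\in GL_n(\ZZ(\Gamma))$.
\end{theorem}

Deleting zero rows and columns does not change $\mu_f$ on $(0,\infty)$, so excluding them loses nothing. For square injective $f$, the hypothesis asks that the unbounded operator $f^{-1}$ lie in noncommutative weak $L^1$, with tail constant below $1/(2\pi)$. The threshold does not depend on the group, on the size of $f$, or on its coefficients. We do not determine the best threshold, which lies in $[1/(2\pi),1/\pi]$. We show in Section \ref{S:main} that no positive threshold works if $\limsup$ is replaced by $\liminf$.

The first step of the proof is an inequality which needs no assumption on the decay of $\mu_f$. Write $\|f\|_{\ell^1}$ for the sum of the absolute values of all coefficients of all entries of $f$.

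\begin{theorem}\label{T:reg}
Let $\Gamma$ be a countable sofic group, and let $f\in M_n(\ZZ(\Gamma))$ be injective and not in $GL_n(\ZZ(\Gamma))$. Then
\[\log\Det_{L(\Gamma)}(f^*f+\varepsilon^2)\geq\frac{\varepsilon}{3\|f\|_{\ell^1}}\qquad\text{for all }0<\varepsilon\leq1.\]
\end{theorem}

For $f=1-g$ the left side is $2\arsinh(\varepsilon/2)$, so the order in $\varepsilon$ is optimal. We record two consequences. The second makes Hayes's theorem effective.

\begin{cor}\label{C:NS}
Let $\Gamma$ and $f$ be as in Theorem \ref{T:reg}.

(a) If $\Det_{L(\Gamma)}(f)=1$, then the Novikov--Shubin invariant $\liminf_{\varepsilon\to0}\log\mu_f((0,\varepsilon])/\log\varepsilon$ is at most one.

(b) If $1<p\leq2$ and $I_p=\int t^{-p}\,d\mu_f(t)$ is finite, then
\[\log\Det_{L(\Gamma)}(f)\geq\frac1{12\|f\|_{\ell^1}}\min\left\{1,\ (6\|f\|_{\ell^1}I_p)^{-1/(p-1)}\right\}.\]
\end{cor}

The hypothesis of Theorem \ref{T:main} does not imply completely positive entropy, as $f=3(1-g)$ shows. The dynamical conclusions of \cite{H17} do hold when the tail constant is zero. We refer to the sofic independence tuples of \cite{KL} as IE-tuples.

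\begin{theorem}\label{T:IE}
Let $\Gamma$ be a countable group with sofic approximation $(\sigma_i)_i$, and let $f\in M_n(\ZZ(\Gamma))$ be injective. Suppose that $\mu_f((0,\varepsilon])=o(\varepsilon)$, or more generally that
\begin{equation}\label{E:hyp}
\liminf_{\varepsilon\to0}\frac1\varepsilon\int\log\left(1+\frac{\varepsilon^2}{t^2}\right)d\mu_f(t)=0.
\end{equation}
Then every tuple of points of $X_f$ is an IE-tuple with respect to $(\sigma_i)_i$.
\end{theorem}

\begin{cor}\label{C:cpe}
Under the hypotheses of Theorem \ref{T:IE}, the action $\Gamma\curvearrowright X_f$ has completely positive topological entropy, and completely positive measure-theoretic entropy for the Haar measure.
\end{cor}

For $f\in GL_n(L(\Gamma))$ these two statements are proved in \cite{H17} and \cite{HRel}, and for square summable inverses the corollary is in \cite{HMM}. The value $0$ in \eqref{E:hyp} cannot be relaxed to any positive bound.

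The proofs of Theorems \ref{T:main} and \ref{T:reg} use no dynamics. As in \cite{ES}, their arithmetic input is that a nonzero integer has absolute value at least one, but we apply this to many determinants besides that of a finite model of $f$. If $f$ is not a unit, then some coefficient of an approximate inverse of $f$ is far from $\ZZ$. In Section \ref{S:border} we border a finite model of $f$ so as to isolate this coefficient on a sparse random set of coordinates, and this gives Theorem \ref{T:reg}. Random coordinate restrictions of this kind are familiar from the work of Bourgain and Tzafriri \cite{BT}. In Section \ref{S:dpp} we choose a minor of the model with probability proportional to its weighted square. Integrality bounds the entropy of this choice from above. We bound it from below by a refinement, for determinantal measures, of an inequality of Anari, Oveis Gharan and Vinzant \cite{AOV}. Section \ref{S:main} averages the resulting inequality over all scales to prove Theorem \ref{T:main}, and contains the examples. Section \ref{S:IE} proves Theorem \ref{T:IE} by means of the $\ell^2$-independence tuples of \cite{H17}.

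\section{Bordered Determinants}\label{S:border}

From now on $\Gamma$ is a countable group with a sofic approximation $\sigma_i\colon\Gamma\to S_{d_i}$. This means that $d_i\to\infty$, and that each of the relations $\sigma_i(gh)j=\sigma_i(g)\sigma_i(h)j$ (for $g,h\in\Gamma$) and $\sigma_i(g)j\neq j$ (for $g\neq e$) holds for all but $o(d_i)$ points $j\in[d_i]=\{1,\dots,d_i\}$. We view $\sigma_i(g)$ as the matrix sending $e_j$ to $e_{\sigma_i(g)j}$, and extend $\sigma_i$ linearly and entrywise to matrices over $\CC(\Gamma)$.

The coefficients of $y\in L(\Gamma)$ are the numbers $\widehat y(g)=\tau(g^{-1}y)$, and they are square summable. For a matrix $y$ over $L(\Gamma)$ we write $\|y\|$ for the operator norm and $\|y\|_2^2=\Tr\otimes\tau(y^*y)$. For finite matrices, $\|\cdot\|_{\HS}$ is the unnormalized Hilbert--Schmidt norm.

A \emph{model} of $f\in M_{m,n}(\ZZ(\Gamma))$ is a sequence $A_i\in M_{md_i,nd_i}(\ZZ)$ with $\sup_i\|A_i\|<\infty$ and $\|A_i-\sigma_i(f)\|_{\HS}^2=o(d_i)$. Given a model, set
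\[H=\begin{pmatrix}0&f\\f^*&0\end{pmatrix},\qquad H_i=\begin{pmatrix}0&A_i\\A_i^*&0\end{pmatrix}.\]
The rows and columns of $H_i$ are indexed by $[m+n]\times[d_i]$. The next lemma is standard (compare \cite{H16}).

\begin{lemma}\label{L:model}
For every continuous $h\colon\RR\to\CC$, all $a,b\in[m+n]$ and all $g\in\Gamma$,
\[\frac1{d_i}\sum_{j=1}^{d_i}\left|h(H_i)_{(a,\sigma_i(g)j),(b,j)}-\widehat{h(H)_{ab}}(g)\right|^2\to0.\]
In particular $d_i^{-1}\Tr h(|A_i|)\to\int h\,d\mu_f$. If $f$ is square and injective, then it has a model consisting of nonsingular matrices.
\end{lemma}

\begin{proof}
If $h$ is a polynomial, then $\|h(H_i)-\sigma_i(h(H))\|_{\HS}^2=o(d_i)$. Also, for $y\in\CC(\Gamma)$ we have $\sigma_i(y)_{\sigma_i(g)j,j}=\widehat y(g)$ for all but $o(d_i)$ points $j$. This proves the first claim for polynomials, and uniform approximation gives it in general.

Let $f$ be square and injective. Since $\mu_f(\{0\})=0$, weak convergence of spectral measures shows that $\sigma_i(f)$ has corank $o(d_i)$. Choose a nonsingular submatrix of $\sigma_i(f)$ of maximal size. Its Schur complement is zero. Adding a permutation matrix to the complementary block therefore gives a nonsingular matrix $A_i$, and these matrices form a model.
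\end{proof}

For square injective $f$ and $\varepsilon>0$ we use the following notation throughout:
\[\phi_\varepsilon=f^*(ff^*+\varepsilon^2)^{-1},\qquad
\gamma(\varepsilon)=\int\frac{\varepsilon}{\varepsilon^2+t^2}\,d\mu_f(t),\qquad
D(\varepsilon)=\int\log\left(1+\frac{\varepsilon^2}{t^2}\right)d\mu_f(t).\]
The operator $\phi_\varepsilon$ is a norm limit of matrices over $\RR(\Gamma)$. Since $\mu_f=\mu_{f^*}$ and $y/(1+y)\leq\log(1+y)$ for $y\geq0$, we have
\begin{equation}\label{E:basic}
\varepsilon^2\|\phi_\varepsilon\|_2^2\leq\varepsilon\gamma(\varepsilon)\leq D(\varepsilon)=\log\Det_{L(\Gamma)}(f^*f+\varepsilon^2)-2\log\Det_{L(\Gamma)}(f).
\end{equation}
The operators $1-f\phi_\varepsilon$ and $1-\phi_\varepsilon f$ are positive and have trace $\varepsilon\gamma(\varepsilon)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:coeff}
\text{all coefficients of $1-f\phi_\varepsilon$ and $1-\phi_\varepsilon f$ have absolute value at most $\varepsilon\gamma(\varepsilon)$.}
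\end{equation}

Integrality enters through the following lemma. We write $\ii=\sqrt{-1}$.

\begin{lemma}\label{L:border}
Let $A\in M_N(\ZZ)$ be nonsingular, and let $U,V\in M_{N,r}(\ZZ)$, $w\in\ZZ$ and $\varepsilon>0$. There is a diagonal $r\times r$ matrix $W$, with diagonal entries in $\{w,w+1\}$, such that
\[Y=\begin{pmatrix}0&W\\W&0\end{pmatrix}-\begin{pmatrix}U^*&0\\0&V^*\end{pmatrix}\begin{pmatrix}-\ii\varepsilon&A\\A^*&-\ii\varepsilon\end{pmatrix}^{-1}\begin{pmatrix}U&0\\0&V\end{pmatrix}\]
satisfies $\det(A^*A+\varepsilon^2)\,|\det Y|\geq1$.
\end{lemma}

\begin{proof}
Let $B=\left(\begin{smallmatrix}A&U\\V^*&W\end{smallmatrix}\right)$. The polynomial $\det B$ is affine in each diagonal entry of $W$, and the coefficient of the product of these entries is $\det A\neq0$. So it does not vanish on all of $\{w,w+1\}^r$. Choose $W$ with $\det B\neq0$. Then $|\det B|\geq1$.

The real symmetric matrix
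\[C=\begin{pmatrix}0&A&U&0\\A^*&0&0&V\\U^*&0&0&W\\0&V^*&W&0\end{pmatrix}\]
is conjugate by a permutation to $\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$, so $|\det C|\geq1$. Let $P$ be the projection onto the first $2N$ coordinates. As $PC^{-1}P$ has real eigenvalues,
\[|\det(C-\ii\varepsilon P)|=|\det C|\,|\det(1-\ii\varepsilon PC^{-1}P)|\geq1.\]
The upper left $2N\times2N$ block of $C-\ii\varepsilon P$ has determinant of modulus $\det(A^*A+\varepsilon^2)$, and its Schur complement is $Y$.
\end{proof}

\begin{proposition}\label{P:near}
Let $f\in M_n(\ZZ(\Gamma))$ be injective, let $0<\varepsilon\leq1$, and put $\eta=\varepsilon^{-1}\log\Det_{L(\Gamma)}(f^*f+\varepsilon^2)$. Then $\gamma(\varepsilon)\leq\eta$, and every coefficient of $\phi_\varepsilon$ is within $2\eta$ of an integer.
\end{proposition}

\begin{proof}
Write $\gamma=\gamma(\varepsilon)$. Since $\Det_{L(\Gamma)}(f)\geq1$, we have $\gamma\leq\eta$ by \eqref{E:basic}. Fix a coefficient $\theta=\widehat{(\phi_\varepsilon)_{ab}}(g)$, let $\delta\leq1/2$ be its distance to $\ZZ$, and put $w=\lfloor\theta\rfloor$. Both $w$ and $w+1$ are within $1-\delta$ of $\theta$.

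Take a nonsingular model $(A_i)_i$, and let $G_i=(H_i-\ii\varepsilon)^{-1}$. To $j\in[d_i]$ attach the pair of indices
\[I_j=\big((b,j),\ (n+a,\sigma_i(g)j)\big).\]
These pairs are disjoint. Let $G_i[j,j']$ be the $2\times2$ submatrix of $G_i$ with rows $I_j$ and columns $I_{j'}$. We have
\[(H-\ii\varepsilon)^{-1}=\begin{pmatrix}\ii\varepsilon(ff^*+\varepsilon^2)^{-1}&\phi_\varepsilon^*\\ \phi_\varepsilon&\ii\varepsilon(f^*f+\varepsilon^2)^{-1}\end{pmatrix},\]
and $G_i$ equals its transpose. So Lemma \ref{L:model} gives $\gamma_1,\gamma_2\in[0,\gamma]$ with
\begin{equation}\label{E:diag}
\sum_{j}\left\|G_i[j,j]-\begin{pmatrix}\ii\gamma_1&\theta\\ \theta&\ii\gamma_2\end{pmatrix}\right\|_{\HS}^2=o(d_i).
\end{equation}
The squared lengths of the rows of $G_i$ are the diagonal entries of $G_iG_i^*=(H_i^2+\varepsilon^2)^{-1}$. Using Lemma \ref{L:model} again,
\[\sum_{j,j'}\|G_i[j,j']\|_{\HS}^2\leq\frac{2\gamma d_i}{\varepsilon}+o(d_i).\]
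Let $r=\lfloor\varepsilon d_i\rfloor$. A uniformly random $r$-element subset of $[d_i]$ contains two given distinct points with probability at most $\varepsilon^2$. Hence some $r$-element subset $J$ satisfies
\begin{equation}\label{E:off}
\sum_{j,j'\in J,\ j\neq j'}\|G_i[j,j']\|_{\HS}^2\leq2\gamma r+o(d_i).
\end{equation}

Apply Lemma \ref{L:border} to $A_i$, where the columns of $U$ and $V$ are the basis vectors indexed by $(b,j)$ and by $(a,\sigma_i(g)j)$ respectively, for $j\in J$. Whichever matrix $W$ the lemma provides, \eqref{E:diag} and \eqref{E:off} give
\[\frac{\|Y\|_{\HS}^2}{2r}\leq(1-\delta)^2+\gamma^2+\gamma+o(1).\]
By the inequality of arithmetic and geometric means, $|\det Y|\leq(\|Y\|_{\HS}^2/2r)^r$. Take logarithms in Lemma \ref{L:border}, divide by $\varepsilon d_i$, and let $i\to\infty$. We obtain
\[0\leq\eta+\log\big((1-\delta)^2+\gamma^2+\gamma\big)\leq2\eta+\eta^2-2\delta+\delta^2.\]
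If $\delta>2\eta$, the right side is at most $-\delta+\frac54\delta^2$, which is negative. Thus $\delta\leq2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reg}]
Let $\eta$ be as in Proposition \ref{P:near}. Round each coefficient of $\phi_\varepsilon$ to a nearest integer. The coefficients are square summable, so this gives a matrix $\psi\in M_n(\ZZ(\Gamma))$. If $f\psi=1$, then $f(\psi f-1)=0$, and injectivity makes $f$ a unit. Therefore
\[f\psi-1=f(\psi-\phi_\varepsilon)-(1-f\phi_\varepsilon)\]
has a nonzero integer coefficient. By Proposition \ref{P:near} and \eqref{E:coeff},
\[1\leq2\eta\|f\|_{\ell^1}+\varepsilon\gamma(\varepsilon)\leq3\eta\|f\|_{\ell^1}.\qedhere\]
\end{proof}

\section{Entropy of Determinantal Measures}\label{S:dpp}

We first recall some facts about determinantal measures on a finite set (see \cite{Lyons}). For a matrix $V$, let $V_{T,S}$ be the submatrix with rows $T$ and columns $S$, and write $V_S=V_{S,S}$. Let $K$ be a real symmetric $N\times N$ matrix with $0\leq K\leq1$. A random set $S\subseteq[N]$ is \emph{determinantal with kernel $K$} if $\PP(I\subseteq S)=\det K_I$ for all $I\subseteq[N]$. Such a set exists, and its law depends continuously on $K$. There are two cases in which we need the law explicitly.
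\begin{itemize}
\item If $K=L(1+L)^{-1}$ with $L\geq0$, then the probability of $S$ is $\det L_S/\det(1+L)$.
\item If $K$ is the projection onto the span of the linearly independent columns of a matrix, then the probabilities are proportional to the squares of the maximal minors of that matrix.
\end{itemize}

We write $\Ent$ for Shannon entropy. Monotonicity of quantum relative entropy \cite{Lin}, applied to the map which keeps only the diagonal of a matrix, says that for $C\geq0$ and positive definite $K$,
\begin{equation}\label{E:pinch}
\sum_jC_{jj}(\log C_{jj}-\log K_{jj})\leq\Tr C(\log C-\log K).
\end{equation}

Finally, let $V$ be real and invertible, let $L=V^*V$, and let $S$ have kernel $L(1+L)^{-1}$. Let $\Pi^S$ be the projection onto the span of the columns of $V$ indexed by $S$. Then
\begin{equation}\label{E:proj}
\EE\,\Pi^S=V(1+V^*V)^{-1}V^*.
\end{equation}
This identity is known (see e.g.\ \cite{DKM}). To prove it, let $C$ be any matrix and differentiate
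\[\sum_S\det\big(V^*(1+zC)V\big)_S=\det\big(1+V^*(1+zC)V\big)\]
at $z=0$. This gives $\EE\Tr(\Pi^SC)=\Tr(V(1+V^*V)^{-1}V^*C)$.

When $K$ is a projection, the next lemma is a case of the entropy inequality of \cite{AOV}. For general $K$ it has a second term, which we need for the constant in Theorem \ref{T:main}. The proof differentiates along thinning, a method surveyed in \cite{Joh}.

\begin{lemma}\label{L:entropy}
If $S$ is determinantal with kernel $K$, then
\[\Ent(S)\geq-\sum_jK_{jj}\log K_{jj}-\Tr\big((1-K)\log(1-K)\big).\]
\end{lemma}

\begin{proof}
By continuity we may assume that the spectrum of $K$ lies in $(0,1)$. Let $L=K(1-K)^{-1}$, $V=L^{1/2}$ and $C^S=V(1-\Pi^S)V$. Then $0\leq C^S\leq L$, and $\EE\,C^S=K$ by \eqref{E:proj}. The diagonal entry $\lambda_j(S)=C^S_{jj}$ is the squared distance from the $j$th column of $V$ to the span of the columns indexed by $S$. So it is zero for $j\in S$, and equals $\det L_{S\cup\{j\}}/\det L_S$ otherwise. Operator monotonicity of the logarithm gives $\Tr C^S\log C^S\leq\Tr C^S\log L$. Taking expectations in \eqref{E:pinch}, we find
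\begin{equation}\label{E:lambda}
\EE\sum_j\lambda_j\log\lambda_j-\sum_jK_{jj}\log K_{jj}\leq\Tr K(\log L-\log K)=-\Tr K\log(1-K).
\end{equation}

For $0<s\leq1$, keep each point of $S$ independently with probability $s$. The resulting set is determinantal with kernel $sK$. Let $p_s$ be its law and $h(s)$ its entropy. From $p_s(I)=\sum_{I'\supseteq I}p_1(I')s^{|I|}(1-s)^{|I'\setminus I|}$ we get
\[s\frac{d}{ds}p_s(I)=|I|\,p_s(I)-\sum_{j\notin I}p_s(I\cup\{j\}).\]
It follows that
\[sh'(s)=-\sum_I\sum_{j\notin I}p_s(I\cup\{j\})\log\frac{p_s(I\cup\{j\})}{p_s(I)}.\]
The right side is $-\EE\sum_j\lambda_j\log\lambda_j$, computed for the kernel $sK$. By \eqref{E:lambda},
\[h'(s)\geq-\sum_jK_{jj}\log(sK_{jj})+\Tr K\log(1-sK).\]
Now integrate over $(0,1)$, noting that $h(s)\to0$ as $s\to0$. The first term contributes $-\sum_jK_{jj}\log K_{jj}+\Tr K$, and the second contributes $-\Tr((1-K)\log(1-K))-\Tr K$.
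\end{proof}

We apply this to the minors of an integer matrix.

\begin{lemma}\label{L:minors}
Let $A\in M_N(\ZZ)$ be nonsingular and let $\varepsilon>0$. Put $K=\varepsilon^2(A^*A+\varepsilon^2)^{-1}$ and $K'=\varepsilon^2(AA^*+\varepsilon^2)^{-1}$. Then
\begin{align*}
\log\det(A^*A+\varepsilon^2)-2\Tr(K)\log\varepsilon\ \geq\ &-\sum_jK_{jj}\log K_{jj}-\sum_jK'_{jj}\log K'_{jj}\\
&+\Tr\big(K\log K-(1-K)\log(1-K)\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $V=\varepsilon A^{-1}$. By the Cauchy--Binet formula,
\[p(S,T)=\frac{(\det V_{T,S})^2}{\det(1+V^*V)}=\frac{\varepsilon^{2|S|}\big(\det A\cdot\det(A^{-1})_{T,S}\big)^2}{\det(A^*A+\varepsilon^2)}\]
is a probability measure on pairs of subsets of $[N]$ of equal size. The set $S$ is determinantal with kernel $K'$. Given $S$, the set $T$ is determinantal with kernel $\Pi^S$, and $\EE\,\Pi^S=K$ by \eqref{E:proj}. Note that $K$ and $K'$ have the same eigenvalues.

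By Jacobi's identity, $\det A\cdot\det(A^{-1})_{T,S}$ is a minor of $A$ up to sign, hence an integer. So $p(S,T)\geq\varepsilon^{2|S|}/\det(A^*A+\varepsilon^2)$ on the support of $p$. As $\EE|S|=\Tr K$, we get
\[\Ent(S,T)\leq\log\det(A^*A+\varepsilon^2)-2\Tr(K)\log\varepsilon.\]
On the other hand, $\Ent(S,T)=\Ent(S)+\Ent(T\mid S)$. Lemma \ref{L:entropy} gives
\[\Ent(S)\geq-\sum_jK'_{jj}\log K'_{jj}-\Tr\big((1-K)\log(1-K)\big).\]
Apply the same lemma to $\Pi^S$, and then use \eqref{E:pinch} and $\Pi^S\log\Pi^S=0$. This gives
\[\Ent(T\mid S)\geq-\EE\sum_j\Pi^S_{jj}\log\Pi^S_{jj}\geq-\sum_jK_{jj}\log K_{jj}+\Tr K\log K.\qedhere\]
\end{proof}

For a model of a group ring matrix, the diagonals of $K$ and $K'$ are nearly constant on each of the $n$ blocks. This turns Lemma \ref{L:minors} into an inequality for $\mu_f$ alone.

\begin{proposition}\label{P:spectral}
Let $f\in M_n(\ZZ(\Gamma))$ be injective. For every $\varepsilon>0$,
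\[\log\Det_{L(\Gamma)}(f)\geq\int\frac{\varepsilon^2}{\varepsilon^2+t^2}\log\left(\frac1{\gamma(\varepsilon)}\cdot\frac{\varepsilon t}{\varepsilon^2+t^2}\right)d\mu_f(t).\]
\end{proposition}

\begin{proof}
Put $k(t)=\varepsilon^2/(\varepsilon^2+t^2)$ and $x=\int k\,d\mu_f=\varepsilon\gamma(\varepsilon)$. Apply Lemma \ref{L:minors} to a nonsingular model $A_i$ and divide by $d_i$. By Lemma \ref{L:model},
\[-\frac1{d_i}\sum_jK_{jj}\log K_{jj}\to-\sum_{l=1}^nx_l\log x_l,\qquad\text{where }x_l=\tau\big(k(|f|)_{ll}\big).\]
The $x_l$ are nonnegative with sum $x$, so the limit is at least $-x\log x$. The same holds for $K'$. Therefore
\[\log\Det_{L(\Gamma)}(f^*f+\varepsilon^2)-2x\log\varepsilon\geq-2x\log x+\int\big(k\log k-(1-k)\log(1-k)\big)\,d\mu_f.\]
The first term equals $2\log\Det_{L(\Gamma)}(f)-\int\log(1-k)\,d\mu_f$. Rearranging,
\[2\log\Det_{L(\Gamma)}(f)\geq\int k\log\big(k(1-k)\big)\,d\mu_f-2x\log\gamma(\varepsilon).\]
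This is the claim, because $k(1-k)=(\varepsilon t)^2/(\varepsilon^2+t^2)^2$.
\end{proof}

The same method handles kernels.

\begin{proposition}\label{P:kernel}
Let $f\in M_{m,n}(\ZZ(\Gamma))$, let $P\in M_n(L(\Gamma))$ be the projection onto $(\ker f)^\perp$, and put $q_l=\tau(P_{ll})$. Then
\[2\log\Det^+_{L(\Gamma)}(f)\geq-\sum_{l=1}^nq_l\log q_l.\]
In particular, if $\Det^+_{L(\Gamma)}(f)=1$ and $f$ has no zero row or column, then $m=n$ and $f$ is injective.
\end{proposition}

\begin{proof}
Let $0<\varepsilon<1$ and $L=\varepsilon^{-2}\sigma_i(f)^*\sigma_i(f)$, and let $S$ be determinantal with kernel $K=L(1+L)^{-1}$. Each set $S$ of positive probability has probability at least $\varepsilon^{-2|S|}/\det(1+L)$. By Lemma \ref{L:entropy},
\[-\sum_jK_{jj}\log K_{jj}\leq\Ent(S)\leq\log\det(1+L)+\Tr(K)\log\varepsilon^2.\]
Divide by $d_i$ and use Lemma \ref{L:model}. With $q_l(\varepsilon)=\tau\big((f^*f(f^*f+\varepsilon^2)^{-1})_{ll}\big)$, we obtain
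\[-\sum_lq_l(\varepsilon)\log q_l(\varepsilon)\leq\int_{(0,\infty)}\left(\log(t^2+\varepsilon^2)+\frac{\varepsilon^2}{\varepsilon^2+t^2}\log\frac1{\varepsilon^2}\right)d\mu_f(t).\]
Since $\Det^+_{L(\Gamma)}(f)\geq1$, the function $\log t$ is $\mu_f$-integrable on $(0,\infty)$. Considering $\varepsilon\geq t$ and $\varepsilon<t$ separately shows that the second summand is at most $1+2|\log t|$. So the right side tends to $2\log\Det^+_{L(\Gamma)}(f)$ as $\varepsilon\to0$, by dominated convergence, while $q_l(\varepsilon)\to q_l$. This proves the inequality.

If $\Det^+_{L(\Gamma)}(f)=1$, then every $q_l$ is $0$ or $1$, and $q_l=0$ means that the $l$th column of $f$ vanishes. If no column vanishes, then $P=1$ and $f$ is injective. The same argument applies to $f^*$, which has the same determinant. When $f$ and $f^*$ are both injective, comparing von Neumann dimensions gives $m=n$.
\end{proof}

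\section{Deninger's Problem at the Weak-$L^1$ Endpoint}\label{S:main}

Before proving Theorem \ref{T:main}, we give examples which show the scope and the limits of our results. Integration by parts gives, for square injective $f$,
\begin{equation}\label{E:parts}
\gamma(\varepsilon)=\int_0^\infty\frac{\mu_f((0,\varepsilon y])}{\varepsilon y}\,\frac{2y^2\,dy}{(1+y^2)^2},\qquad
\frac{D(\varepsilon)}\varepsilon=\int_0^\infty\frac{\mu_f((0,\varepsilon y])}{\varepsilon y}\,\frac{2\,dy}{1+y^2}.
\end{equation}
In particular $\mu_f((0,\varepsilon])=o(\varepsilon)$ implies \eqref{E:hyp}.

First let $\Gamma$ be free on $a_1,\dots,a_5$, and let $f=6-\sum_{l}(a_l+a_l^{-1})$. By Kesten's formula \cite{Kes}, the spectral measure of $6-f$ has density proportional to $\sqrt{36-s^2}/(100-s^2)$ on $[-6,6]$. So $\mu_f((0,\varepsilon])$ is of order $\varepsilon^{3/2}$. All our theorems apply to $f$, although it has no square summable inverse.

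Next let $g$ generate $\Gamma=\ZZ$, and let $f=q(1-g)$ for an integer $q\geq1$. Then $\Det_{L(\Gamma)}(f)=q$, and for small $\varepsilon$,
\[\mu_f((0,\varepsilon])=\frac2\pi\arcsin\frac{\varepsilon}{2q}\sim\frac{\varepsilon}{\pi q},\qquad D(\varepsilon)=2\arsinh\frac{\varepsilon}{2q}\sim\frac\varepsilon q.\]
The case $q=1$ shows that Theorem \ref{T:main} fails for every constant larger than $1/\pi$, and that Corollary \ref{C:NS}(a) is sharp. For any $q$, the element $q$ generates a submodule of $\ZZ(\Gamma)/\ZZ(\Gamma)f$ isomorphic to $\ZZ$ with the trivial action. So $X_f$ factors onto the trivial action on a circle and does not have completely positive entropy. Taking $q$ large shows that no positive bound can replace $0$ in \eqref{E:hyp}.

The constant in Theorem \ref{T:reg} has to depend on $f$. If $\Gamma$ is finite of order $q$ and $f=1+\sum_{g\in\Gamma}g$, then $\log\Det_{L(\Gamma)}(f^*f+\varepsilon^2)\leq\varepsilon^2+2q^{-1}\log(q+1)$. At $\varepsilon=q^{-1/2}$ this is $o(\varepsilon)$ as $q\to\infty$.

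Lamplighter groups show that the $\limsup$ in Theorem \ref{T:main} is needed.

\begin{proposition}
For every integer $q\geq2$, the group $\Gamma=(\ZZ/q\ZZ)\wr\ZZ$ has an injective nonunit $f\in\ZZ(\Gamma)$ with $\Det_{L(\Gamma)}(f)=1$ and $\liminf_{\varepsilon\to0}\mu_f((0,\varepsilon])/\varepsilon\leq2/q$.
\end{proposition}

\begin{proof}
Let $a$ generate the lamp at the origin and let $g$ generate $\ZZ$. Put $h=(1+a+\dots+a^{q-1})g$ and $f=1-h$. Then $h^j=q^je_jg^j$, where $e_j$ is a projection of trace $q^{-j}$. A vector fixed by a positive power of $h$ lies in the range of every $e_j$. Hence all the operators $1-h^j$ are injective. Comparing degrees in $g$ shows that an inverse of $f$ in $\ZZ(\Gamma)$ would have the nonzero component $h^j$ in each degree $j\geq0$. So $f$ is not a unit.

Let $u_j=1+h+\dots+h^{j-1}$. Then $fu_j=u_jf=1-h^j$ is the identity on $\ker h^j$, which has codimension $q^{-j}$. Since $\Gamma$ is sofic, $f$ and $u_j$ have determinant at least one, and so
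\[1\leq\Det_{L(\Gamma)}(f)\leq\Det_{L(\Gamma)}(1-h^j)\leq(1+q^j)^{q^{-j}}\to1.\]
Finally, $\|u_j\|<2q^{j-1}$. With $\varepsilon_j=q^{1-j}/2$, we thus have $\|f\xi\|>\varepsilon_j\|\xi\|$ for all nonzero $\xi\in\ker h^j$. It follows that $\mu_f((0,\varepsilon_j])\leq q^{-j}=2\varepsilon_j/q$.
\end{proof}

We now prove the main theorem. The point is that, when the determinant is one, Proposition \ref{P:spectral} improves a small weak-$L^1$ bound on $f^{-1}$ to an $L^1$ bound. Theorem \ref{T:reg} then applies.

\begin{theorem}\label{T:quarter}
Let $f\in M_n(\ZZ(\Gamma))$ be injective with $\Det_{L(\Gamma)}(f)=1$. If $\limsup_{\varepsilon\to0}\gamma(\varepsilon)<1/4$, then $f\in GL_n(\ZZ(\Gamma))$.
\end{theorem}

\begin{proof}
Choose $0<\gamma_0<1/4$ and $\varepsilon_0>0$ with $\gamma\leq\gamma_0$ on $(0,\varepsilon_0]$. Put
\[w(y)=\frac{y^2}{1+y^2}\log\frac{y}{\gamma_0(1+y^2)},\qquad\Phi(\varepsilon)=\int w(\varepsilon/t)\,d\mu_f(t).\]
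Proposition \ref{P:spectral} gives $\Phi\leq0$ on $(0,\varepsilon_0]$. Since $y/(1+y^2)\leq1/2$, we also have $\Phi\leq n\log(1/(2\gamma_0))$ everywhere.

The integral $c(s)=\int_0^\infty w(y)y^{-1-s}\,dy$ converges absolutely for $0<s<2$ and is continuous in $s$. From
\[\int_0^\infty\frac{\log y}{1+y^2}\,dy=0,\qquad\int_0^\infty\frac{\log(1+y^2)}{1+y^2}\,dy=\pi\log2\]
we find that
\[c(1)=\frac\pi2\log\frac1{4\gamma_0}>0.\]
For $\varepsilon\leq\varepsilon_0$ we have $\mu_f((0,\varepsilon])\leq2\varepsilon\gamma(\varepsilon)\leq\varepsilon/2$. Hence $\int t^{-s}\,d\mu_f(t)$ is finite for $0<s<1$. For such $s$, Fubini's theorem gives
\[c(s)\int t^{-s}\,d\mu_f(t)=\int_0^\infty\Phi(\varepsilon)\,\varepsilon^{-1-s}\,d\varepsilon\leq\frac{n\,\varepsilon_0^{-s}}s\log\frac1{2\gamma_0}.\]
Let $s$ increase to $1$. As $c(1)>0$, Fatou's lemma shows that $\int t^{-1}\,d\mu_f(t)<\infty$.

Now $\varepsilon^{-1}\log(1+\varepsilon^2/t^2)\leq1/t$, so $D(\varepsilon)=o(\varepsilon)$ by dominated convergence. Since $f$ has determinant one, $D(\varepsilon)=\log\Det_{L(\Gamma)}(f^*f+\varepsilon^2)$. By Theorem \ref{T:reg}, $f$ is a unit.
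\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We know that $\Det^+_{L(\Gamma)}(f)\geq1$, so suppose that equality holds. By Proposition \ref{P:kernel}, $f$ is square and injective. Since $\int_0^\infty2y^2(1+y^2)^{-2}\,dy=\pi/2$, formula \eqref{E:parts} gives
\[\limsup_{\varepsilon\to0}\gamma(\varepsilon)\leq\frac\pi2\limsup_{\varepsilon\to0}\frac{\mu_f((0,\varepsilon])}\varepsilon<\frac14.\]
Now apply Theorem \ref{T:quarter}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:NS}]
For (a), Theorem \ref{T:main} gives $\mu_f((0,\varepsilon])\geq\varepsilon/7$ along a sequence $\varepsilon\to0$. For (b), we have $\log(1+y^2)\leq y^p$ for $y\geq0$, so $D(\varepsilon)\leq\varepsilon^pI_p$. By Theorem \ref{T:reg} and \eqref{E:basic},
\[2\log\Det_{L(\Gamma)}(f)\geq\frac{\varepsilon}{3\|f\|_{\ell^1}}-\varepsilon^pI_p\qquad(0<\varepsilon\leq1).\]
Take $\varepsilon=\min\{1,(6\|f\|_{\ell^1}I_p)^{-1/(p-1)}\}$.
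\end{proof}

\section{Independence Tuples and Completely Positive Entropy}\label{S:IE}

Regard $\ZZ(\Gamma)^{\oplus n}$ as row vectors, and let $Z$ be its Pontryagin dual, with values in $\TT=\RR/\ZZ$ and action $(gx)(\alpha)=x(g^{-1}\alpha)$. Then $X_f\subseteq Z$ is the annihilator of $\ZZ(\Gamma)^{\oplus n}f$. On $\TT$, we write $|\cdot|$ for the distance to $0$. Fix a compatible metric $\rho$ on $Z$, and for maps $\psi,\psi'$ defined on a finite set $J$ let
\[\rho_{2,J}(\psi,\psi')^2=\frac1{|J|}\sum_{j\in J}\rho(\psi(j),\psi'(j))^2.\]
For finite $F\subseteq\Gamma$ and $\delta_0>0$, let $\Map(F,\delta_0,\sigma_i)$ be the set of $\psi\colon[d_i]\to X_f$ with $\rho_{2,[d_i]}(\psi\circ\sigma_i(g),g\psi)<\delta_0$ for all $g\in F$.

Hayes proved that the IE-tuples of Kerr and Li can be detected with $\ell^2$-distances \cite[Section 2]{H17}. For a compatible metric his result reads as follows.

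\begin{lemma}\label{L:l2}
A tuple $(x_1,\dots,x_k)\in X_f^k$ is an IE-tuple if and only if for every $\zeta>0$ there is a $q>0$ with the following property. For every finite $F\subseteq\Gamma$ and $\delta_0>0$, there are infinitely many $i$ and sets $J\subseteq[d_i]$ with $|J|\geq qd_i$, such that each $c\colon J\to\{1,\dots,k\}$ admits a $\psi\in\Map(F,\delta_0,\sigma_i)$ with $\rho_{2,J}(\psi,x_{c(\cdot)})<\zeta$.
\end{lemma}

As in \cite{KL,H17}, we also use the theorem of Karpovsky and Milman \cite{KM}.

\begin{lemma}\label{L:KM}
For each $k\geq1$ there is a $b>0$ such that, if $J$ is finite and $\Omega\subseteq\{0,\dots,k\}^J$ has at least $(k+\frac12)^{|J|}$ elements, then $\Omega|_{J'}=\{0,\dots,k\}^{J'}$ for some $J'\subseteq J$ with $|J'|\geq b|J|$.
\end{lemma}

Under \eqref{E:hyp} we have no uniform $\ell^2$-bound on the approximate inverses of $f$. We measure size instead by
\[\Lambda(Y)=\Tr\log(1+|Y|),\]
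with $\Tr\otimes\tau$ in place of $\Tr$ for matrices over $L(\Gamma)$. The singular value inequalities of Rotfel'd and Fack--Kosaki \cite[Lemma 2.5 and Theorem 4.7]{FK} give
\[\Lambda(Y+Y')\leq\Lambda(Y)+\Lambda(Y'),\qquad\Lambda(UYV)\leq\max\{1,\|U\|\|V\|\}\,\Lambda(Y).\]
For a finite matrix with $r$ columns we also have $\Lambda(Y)\leq\Tr|Y|\leq\sqrt r\,\|Y\|_{\HS}$.

\begin{lemma}\label{L:restrict}
Let $R\in M_d(\RR)$, let $J\subseteq[d]$ contain each point independently with probability $p$, and let $P_J$ be the coordinate projection. Then $\EE\,\Lambda(P_JRP_J)\leq\Lambda(pR)$.
\end{lemma}

\begin{proof}
Given square matrices $B,C$, choose an orthogonal $U$ with $UBC=|BC|$. The Cauchy--Binet formula and the Cauchy--Schwarz inequality, applied to the product of $(1\ \ UB)$ and $\binom1C$, give
\[\det(1+|BC|)^2\leq\det(1+B^*B)\det(1+CC^*).\]
By polar decomposition, $R=R_1R_2$ with $R_1^*R_1=R_2R_2^*=|R|$. Taking $B=P_JR_1$ and $C=R_2P_J$, we get
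\[2\Lambda(P_JRP_J)\leq\log\det(1+R_1^*P_JR_1)+\log\det(1+R_2P_JR_2^*).\]
Take expectations and use the concavity of $\log\det$.
\end{proof}

\begin{lemma}\label{L:cover}
For every $\kappa>0$ there is an $\eta_0>0$ with the following property. If $Y$ is a real matrix with $r$ columns and $\Lambda(Y)\leq\eta_0r$, then $Y(\{0,1\}^r)$ is covered by at most $e^{\kappa r}$ sets of Euclidean diameter at most $\kappa\sqrt r$.
\end{lemma}

\begin{proof}
Let $a=\kappa/4$, and let $B\subseteq\RR^r$ be the ball of radius $\sqrt r$. Use the singular value decomposition to write $Y=Y_1+Y_2$, where $\|Y_2\|\leq a$ and $Y_1$ carries the singular values $s_1,\dots,s_\ell$ of $Y$ which exceed $a$. Then $Y_2B$ has diameter at most $2a\sqrt r$. The ellipsoid $Y_1B$ contains the ball of radius $a\sqrt r$ in its span. By comparing volumes, a maximal $a\sqrt r$-separated subset of $Y_1B$ has at most $\prod_j(3s_j/a)$ points. The balls of radius $a\sqrt r$ about these points cover $Y_1B$. Their number is at most $e^{C\Lambda(Y)}$, where $C=\sup_{s\geq a}\log(3s/a)/\log(1+s)<\infty$. Take $\eta_0=\kappa/C$.
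\end{proof}

For the rest of the section let $f$ satisfy the hypotheses of Theorem \ref{T:IE}. Fix a sequence $\varepsilon_\nu\to0$ in $(0,1)$ with $D(\varepsilon_\nu)/\varepsilon_\nu\to0$, and a free ultrafilter $\omega$ on the indices $\nu$. Each sequence of columns $\beta_\nu\in M_{n,1}(\ZZ(\Gamma))$ with $\sup_\nu\|\beta_\nu\|_{\ell^1}<\infty$ defines a point $x\in Z$ by
\[x(\alpha)=\lim_{\nu\to\omega}\big(\tau(\alpha\phi_{\varepsilon_\nu}\beta_\nu)+\ZZ\big).\]
These points form a subgroup $X_0$ of $Z$. They take the place of the homoclinic points used in \cite{CL,KL,H17}.

\begin{lemma}\label{L:dense}
The group $X_0$ is a dense subgroup of $X_f$.
\end{lemma}

\begin{proof}
By \eqref{E:basic} and \eqref{E:coeff}, $\tau(\alpha f\phi_{\varepsilon_\nu}\beta_\nu)-\tau(\alpha\beta_\nu)\to0$ for every $\alpha$. Thus $X_0\subseteq X_f$. By Pontryagin duality, it remains to show that any $\alpha\in\ZZ(\Gamma)^{\oplus n}$ which annihilates $X_0$ lies in $\ZZ(\Gamma)^{\oplus n}f$.

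Let $\delta_\nu$ be the largest distance from a coefficient of $\alpha\phi_{\varepsilon_\nu}$ to $\ZZ$. A coefficient attaining it has the form $\tau(\alpha\phi_{\varepsilon_\nu}\beta_\nu)$ with $\|\beta_\nu\|_{\ell^1}=1$. Hence $\lim_{\nu\to\omega}\delta_\nu=0$. Round the coefficients of $\alpha\phi_{\varepsilon_\nu}$ to obtain $\alpha_\nu\in\ZZ(\Gamma)^{\oplus n}$. The coefficients of
\[\alpha_\nu f-\alpha=(\alpha_\nu-\alpha\phi_{\varepsilon_\nu})f-\alpha(1-\phi_{\varepsilon_\nu}f)\]
are integers of absolute value at most $\delta_\nu\|f\|_{\ell^1}+\|\alpha\|_{\ell^1}D(\varepsilon_\nu)$. For some $\nu$ this bound is less than one, and then $\alpha=\alpha_\nu f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:IE}]
The IE-tuples of length $k$ form a closed set. By Lemma \ref{L:dense}, it suffices to verify the condition of Lemma \ref{L:l2} for $x_1,\dots,x_k\in X_0$. Let $\zeta>0$, and let $b$ be as in Lemma \ref{L:KM}.

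\emph{Step 1: the density of the independence sets.} By compactness and Markov's inequality, we may choose a finite $E\subseteq\ZZ(\Gamma)^{\oplus n}$ and a $\kappa>0$ so that, for any two maps $\psi,\psi'$ from a finite set $J'$ to $Z$,
\begin{equation}\label{E:choice}
\max_{\alpha\in E}\Big(\frac1{|J'|}\sum_{j\in J'}|\psi(j)(\alpha)-\psi'(j)(\alpha)|^2\Big)^{1/2}\leq\kappa+\kappa\sqrt{k/b}\quad\text{implies}\quad\rho_{2,J'}(\psi,\psi')<\frac\zeta2.
\end{equation}
Decreasing $\kappa$, we also arrange that $(k+1)e^{-\kappa k}\geq k+\frac12$. Let $\eta_0$ be given by Lemma \ref{L:cover}, and put $\eta=\min\{\kappa,\eta_0/(8|E|+4)\}$.

For $0<\varepsilon<p$ and $t>0$ we have
\[0\leq\frac t{t^2+\varepsilon^2}-\frac t{t^2+p^2}\leq\frac{p^2}{t(t^2+p^2)}\leq\frac p{t^2}.\]
Hence $\Lambda(p(\phi_\varepsilon-\phi_p))\leq D(p)$. Also $p\|\phi_p\|_2^2\leq D(p)/p$ by \eqref{E:basic}. So we may choose $p=\varepsilon_\nu$, and let $\beta_1,\dots,\beta_k$ be the $\nu$th terms of the sequences defining $x_1,\dots,x_k$, in such a way that the following holds. For every $0<\varepsilon<p$, the columns $y_s=\phi_p\beta_s$ and $z_s=(\phi_\varepsilon-\phi_p)\beta_s$ satisfy
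\begin{equation}\label{E:three}
|(\tau(\alpha y_s)+\ZZ)-x_s(\alpha)|<\eta,\qquad p\|\alpha y_s\|_2^2<\eta^2,\qquad\Lambda(p\,\alpha z_s)<\eta p
\end{equation}
for all $\alpha\in E$ and $1\leq s\leq k$. We will verify Lemma \ref{L:l2} with $q=bp/2$.

Let $F$ and $\delta_0$ be given. Let $0<\delta\leq(\eta p)^2$ be small, in a way to be specified in Step 4. Choose $\varepsilon$ so small that
\begin{equation}\label{E:four}
\|f(y_s+z_s)-\beta_s\|_2<\delta\qquad(1\leq s\leq k).
\end{equation}
The inequalities \eqref{E:three} and \eqref{E:four} survive small norm perturbations. We may therefore replace $y_s$ and $z_s$ by elements of $M_{n,1}(\RR(\Gamma))$. Put $\xi_s=y_s+z_s$.

\emph{Step 2: a random restriction.} Let $i$ be large and write $d=d_i$. Let $J\subseteq[d]$ contain each point independently with probability $p$. For $\alpha\in E$ and $1\leq s\leq k$ define
\begin{align*}
Y_{\alpha,s}&=P_J\big(\sigma_i(\alpha\xi_s)-\tau(\alpha y_s)1\big)P_J\colon\RR^J\to\RR^J,\\
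Y_{*,s}&=\delta^{-1/2}\sigma_i(f\xi_s-\beta_s)P_J\colon\RR^J\to\RR^{nd}.
\end{align*}
Let $Y\colon(\RR^J)^k\to(\RR^J)^E\oplus\RR^{nd}$ be the matrix with these blocks.

The matrix $W=\sigma_i(\alpha y_s)-\tau(\alpha y_s)1$ has $\|W\|_{\HS}^2\leq d\|\alpha y_s\|_2^2+o(d)$, and the squares of its diagonal entries sum to $o(d)$. By \eqref{E:three}, for large $i$,
\[\EE\|P_JWP_J\|_{\HS}^2\leq p^2d\|\alpha y_s\|_2^2+o(d)\leq\eta^2pd.\]
The Cauchy--Schwarz inequality now gives $\EE\,\Lambda(P_JWP_J)\leq\eta pd$. By Lemma \ref{L:restrict}, convergence of spectral measures and \eqref{E:three},
\[\EE\,\Lambda(P_J\sigma_i(\alpha z_s)P_J)\leq\Lambda(p\,\sigma_i(\alpha z_s))\leq\eta pd.\]
By \eqref{E:four}, $\Lambda(Y_{*,s})\leq\sqrt d\,\|Y_{*,s}\|_{\HS}\leq\delta^{1/2}d\leq\eta pd$. Subadditivity yields $\EE\,\Lambda(Y)\leq k(2|E|+1)\eta pd$. By Markov's inequality and the law of large numbers, for each large $i$ we may fix a set $J$ with
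\[|J|\geq pd/2,\qquad\Lambda(Y)\leq2k(2|E|+1)\eta pd\leq\eta_0k|J|.\]

\emph{Step 3: the independence set.} For $c\colon J\to\{0,\dots,k\}$, let $u^c=(\chi_{c^{-1}(s)})_{s=1}^k\in(\{0,1\}^J)^k$. By Lemma \ref{L:cover} there is a set $\Omega$ of at least
\[(k+1)^{|J|}e^{-\kappa k|J|}\geq(k+\tfrac12)^{|J|}\]
such maps $c$ for which the vectors $Yu^c$ are within $\kappa\sqrt{k|J|}$ of each other. Let $J'\subseteq J$ be given by Lemma \ref{L:KM}, so that $|J'|\geq b|J|\geq qd$. Fix $c_0\in\Omega$ which vanishes on $J'$.

Given $c\colon J'\to\{1,\dots,k\}$, extend it to an element of $\Omega$ and put $u=u^c-u^{c_0}$. Then $\|Yu\|\leq\kappa\sqrt{k|J|}$. Define $\psi\colon[d]\to Z$ by
\[\psi(j)(\alpha)=\sum_{s=1}^k\big(\sigma_i(\alpha\xi_s)u_s\big)(j)+\ZZ.\]
For $j\in J'$, we have $u_s(j)=1$ if $s=c(j)$ and $u_s(j)=0$ otherwise. So for $\alpha\in E$ and $j\in J'$,
\[\psi(j)(\alpha)=\tau(\alpha y_{c(j)})+(Yu)_\alpha(j)+\ZZ.\]
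By \eqref{E:three} and \eqref{E:choice}, it follows that $\rho_{2,J'}(\psi,x_{c(\cdot)})<\zeta/2$.

\emph{Step 4: moving into $X_f$.} This perturbation is the one used in \cite[Section 4]{H17}. For fixed $g\in\Gamma$ and $\alpha\in\ZZ(\Gamma)^{\oplus n}$, soficity gives
\begin{equation}\label{E:equiv}
\psi(\sigma_i(g)j)(\alpha)=\psi(j)(g^{-1}\alpha)
\end{equation}
outside a set of $o(d)$ points $j$ which does not depend on $u$. Hence $\rho_{2,[d]}(\psi\circ\sigma_i(g),g\psi)\to0$ as $i\to\infty$, uniformly in $c$. Let $f_1,\dots,f_n$ be the rows of $f$. Since $\sum_s\sigma_i(\beta_s)u_s$ is an integer vector,
\begin{equation}\label{E:rel}
\frac1d\sum_{j=1}^d\sum_{l=1}^n|\psi(j)(f_l)|^2\leq\frac\delta d\|Yu\|^2\leq\delta\kappa^2k.
\end{equation}
The group $X_f$ is the common zero set of the characters $gf_l$. By compactness, a point of $Z$ is as close to $X_f$ as we wish once a suitable finite set of these characters is small enough on it. Let $\widetilde\psi(j)$ be a point of $X_f$ nearest to $\psi(j)$. Then \eqref{E:equiv} and \eqref{E:rel} show that
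\[\limsup_{i\to\infty}\,\max_c\,\rho_{2,[d]}(\psi,\widetilde\psi)\to0\qquad\text{as }\delta\to0.\]
Moreover $\rho_{2,J'}\leq q^{-1/2}\rho_{2,[d]}$, and $q$ does not depend on $\delta$. Thus, if $\delta$ is small enough, then for all large $i$ and all $c$ we have $\widetilde\psi\in\Map(F,\delta_0,\sigma_i)$ and $\rho_{2,J'}(\widetilde\psi,x_{c(\cdot)})<\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:cpe}]
Let $\pi$ be a factor map from $X_f$ onto a nontrivial compact metrizable system, and choose $x_1,x_2$ with $\pi(x_1)\neq\pi(x_2)$. By Theorem \ref{T:IE}, we may apply Lemma \ref{L:l2} to $(x_1,x_2)$ with $\zeta$ small. There are exponentially many maps $J\to\{1,2\}$ which pairwise differ on at least a quarter of $J$. The images under $\pi$ of the corresponding elements of $\Map(F,\delta_0,\sigma_i)$ are separated in the normalized $\ell^2$-metric. Both the separation and the exponential rate have positive lower bounds independent of $F$ and $\delta_0$. So the factor has positive entropy, even when only microstates lifting to $X_f$ are counted. In the terminology of \cite{HRel}, the action has completely positive topological entropy in the presence.

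By \cite[Corollary 1.4]{HRel}, this is equivalent to completely positive measure-theoretic entropy in the presence for the Haar measure, provided the Haar action is strongly sofic. For injective $f\in M_n(\ZZ(\Gamma))$ the Haar action is weakly contained in a Bernoulli shift \cite[Theorem 1.2]{HMM}, and hence is strongly sofic \cite[Theorem 1.2]{HRel}. The entropy of a factor is at least its entropy in the presence, so the corollary follows.
\end{proof}

We leave the best constant in Theorem \ref{T:main} open.

\begin{question}
Does Theorem \ref{T:main} hold with $1/\pi$ in place of $1/(2\pi)$? This would follow from Theorem \ref{T:quarter} with $1/2$ in place of $1/4$.
\end{question}

\end{document}
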